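\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{f}}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
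\newcommand{\GmL}{\mathbf{G}_{\mathrm{m}/L}}
\newcommand{\GmR}{\mathbf{G}_{\mathrm{m}/R}}
\newcommand{\CExt}{\mathsf{CExt}}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Into}{\hookrightarrow}
\newcommand{\Onto}{\twoheadrightarrow}

\begin{document}

\title{Integral models of covering groups, by a torsor argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brylinski and Deligne classified the central extensions of a reductive group by $\bK_2$ over a field. Weissman carried the classification over to discrete valuation rings that contain a field or have finite residue field. We give a short proof of his theorem. For a split torus, the integral models of an extension and the integral models of its invariants are torsors under the same lattice, and the map between them is equivariant. The reductive case follows by restriction to a maximal torus. The proof applies to every discrete valuation ring.
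\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

Let $\bG$ be a reductive group over the ring of integers $\OO$ of a $p$-adic field $F$. A central extension of $\bG_F$ by $\bK_2$ produces covering groups of $\bG(F)$. To speak of their unramified representations one needs a splitting over $\bG(\OO)$, and for tame covers a model of the extension over $\OO$ supplies one \cite[\S 10]{BD}. One therefore wants to classify extensions over $\OO$ as well as over $F$. Brylinski and Deligne \cite{BD} did this over fields, using three invariants $(Q,D,f)$. Weissman \cite{W} defined the invariants over $\OO$ and proved that they are again complete. They enter his construction of the L-group in the unramified setting \cite{WL}.

\subsection*{Main results}

We prove the following.

\begin{mainthm}
Let $\OO$ be a discrete valuation ring, or more generally a semilocal Dedekind domain. Let $\bG$ be a reductive group over $\OO$ with a maximal torus $\bT$ over $\OO$. The three invariants define an equivalence of Picard categories
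\[
\BD_\OO \colon \CExt_\OO(\bG,\bK_2) \xrightarrow{\ \sim\ } \BD_\OO(\bG,\bT).
\]
\end{mainthm}

For a discrete valuation ring that contains a field or has finite residue field, this is the classification theorem of \cite[\S 4.4]{W}. The proof there presents each side as the kernel of a functor between Picard categories. It then compares the two functors, using the classification of extensions by $\Gm$ from \cite{WM} and a natural isomorphism. That isomorphism is built on explicit cocycles, shown to be independent of choices, descended to nonsplit tori, and matched with the third invariant by a Weyl group argument.

Our proof needs no such comparison. We fix an extension $\bE$ over the fraction field and compare two \emph{sets}: the models of $\bE$, and the models of its invariants. Suppose that $\bG=\bT$ is a split torus with character lattice $X$, and that $\OO$ has uniformizer $\pi$. Each $x\in X$ gives an automorphism of $\bE$, which multiplies the fibre over $g$ by the symbol $\{x(g),\pi\}$. These automorphisms permute each of the two sets simply transitively. Taking invariants is a functor, so it commutes with them and must be a bijection. For a nonsplit torus we take Galois-fixed points of this bijection. For a reductive group, each set of models is the fibre of a restriction map between the corresponding sets for two tori.

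Apart from standard facts on reductive groups and Milnor's computation of $K_2$ of a rational function field, we quote two results. They are the classification over a field \cite{BD} and Bloch's case of Gersten's conjecture \cite{Blo}. Both are inputs to \cite{W} as well. No result of \cite{W} or \cite{WM} is assumed.

Several ingredients are known, and we reprove them in the form we need. The residual extension is due to Brylinski and Deligne \cite[\S 12.11]{BD}. Its relation to models, through the Gersten complex, comes from \cite[Remark 12.14(iii)]{BD} and \cite[\S 3.2]{W}. Lemma \ref{split} is the part of \cite[Theorem 1.1]{WM} that concerns splittings. The automorphisms above appear in \cite[\S 3.11]{BD}, and their effect on both sides is computed in \cite[\S 4.2]{W}, as one step in constructing the natural isomorphism. What is new here is that this step already suffices, as Section \ref{Comparison} shows.

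Weissman's natural isomorphism is of interest in its own right, since it describes the residual extension. Section \ref{Residual}, which is not used in the proof of the theorem, gives a direct construction of such an isomorphism.

\section*{Preliminaries}

\subsection*{Rings and group schemes}

Throughout, $\OO$ is a semilocal Dedekind domain that is not a field. We allow several maximal ideals because a finite \'etale extension of a local ring need not be local. The ring $\OO$ is principal. Let $\pi$ generate its Jacobson radical, so that $F=\OO[1/\pi]$ is the fraction field and $\bar\OO=\OO/\pi\OO$ is a finite product of fields. For an $\OO$-scheme $Z$, write $j\colon Z_F\Into Z$ and $i\colon \bar Z\Into Z$ for the base changes to $F$ and $\bar\OO$. The residue field of a point $z$ is $\kk(z)$.

Fix a reductive group $\bG$ over $\OO$, in the sense of \cite{SGA3}, and a maximal torus $\bT$. Let $p\colon\bG_\SC\to\bG$ be the simply connected cover of the derived group, and put $\bT_\SC=p^{-1}(\bT)$. Choose a connected finite \'etale Galois extension $R/\OO$, with group $\Gamma$, that splits $\bT$ \cite[X, 5.16]{SGA3}. Let $X$ and $Y$ be the character and cocharacter lattices of $\bT_R$. The torus $\bT_\SC$ is also split by $R$, with cocharacter lattice $Y_\SC\subset Y$.

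The ring $R$ is again a semilocal Dedekind domain, with radical $\pi R$. Let $L$ be its fraction field and $\Sigma$ its set of maximal ideals, so that $\bar R=R/\pi R=\prod_{s\in\Sigma}\kk(s)$. As $R$ is principal, the valuations give an isomorphism
\[
\val=(\val_s)_{s\in\Sigma}\colon L^\times/R^\times\xrightarrow{\ \sim\ }\ZZ^\Sigma .
\]
We view elements of $\ZZ^\Sigma$ as locally constant functions on $\bar R$-schemes.

\subsection*{K-theory}

Let $\bK_2$ be the Zariski sheaf associated to Quillen's $K_2$, written multiplicatively. Units $u,v$ have a bimultiplicative symbol $\{u,v\}\in\bK_2$.

\begin{thm}[{Quillen \cite{Qui}, Bloch \cite[Corollary A.2]{Blo}; see also \cite{GL}}]
\label{gersten}
Let $Z$ be smooth and of finite type over a field or a discrete valuation ring. Then the Gersten complex
\[
C(Z)\colon\quad
\bigoplus_{z\in Z^{(0)}}\iota_{z*}K_2(\kk(z))\longrightarrow
\bigoplus_{z\in Z^{(1)}}\iota_{z*}\kk(z)^\times\longrightarrow
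\bigoplus_{z\in Z^{(2)}}\iota_{z*}\ZZ ,
\]
whose maps are tame symbols and divisors, is a flasque resolution of $\bK_2$ on $Z$.
\end{thm}

Here $Z^{(n)}$ is the set of points of codimension $n$, and $\iota_z$ is the inclusion of $z$. Exactness is tested on stalks, so the theorem also holds for smooth $\OO$-schemes.

Write $\GmL=\Spec L[t^{\pm1}]$. By \cite[Theorem 2.3]{Mil}, the tame symbols at the closed points $z$ of the affine line map $K_2(L(t))$ onto $\bigoplus_z\kk(z)^\times$, with kernel $K_2(L)$. Omitting the point $t=0$ and using Theorem \ref{gersten}, we get
\begin{equation}
\label{milnor}
H^0(\GmL,\bK_2)=K_2(L)\times\{t,L^\times\},\qquad H^1(\GmL,\bK_2)=0,
\end{equation}
where $a\mapsto\{t,a\}$ identifies $L^\times$ with the second factor.

\subsection*{Central extensions}

Let $\bH$ be a smooth affine group scheme over $\OO$, and $\mathbf A$ an abelian sheaf on the big Zariski site. Central extensions $\mathbf A\Into\bE\Onto\bH$ form a Picard category $\CExt_\OO(\bH,\mathbf A)$ under Baer sum. Such an extension amounts to a \emph{multiplicative torsor}: a Zariski $\mathbf A$-torsor $P$ on $\bH$, with an isomorphism $\mathrm{pr}_1^*P\wedge\mathrm{pr}_2^*P\cong\mathrm{mult}^*P$ on $\bH^2$ that is associative on $\bH^3$. Splittings are the multiplicative sections of $P$. See \cite[VII, \S 1]{SGA7} and \cite[\S 1]{BD}.

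This description involves only smooth schemes. We may therefore work on the Zariski site $\Sm_\OO$ of smooth $\OO$-schemes of finite type, and we do so. The rings $F$, $R$ and $L$ are \'etale over $\OO$, so base change to any of them is restriction of sheaves.

\section{Invariants over the fraction field}

\subsection{The three invariants}

Let $\bE\in\CExt_F(\bG_F,\bK_2)$. Its first invariant is a quadratic form $Q\colon Y\to\ZZ$, invariant under $\Gamma$ and the Weyl group \cite[\S 3.9]{BD}. It is compatible with Baer sums and pullbacks, and we will not need its construction.

The second invariant depends only on the restriction $\bE_\bT$ of $\bE$ to the torus. Regard $Y$ as a subgroup of $\bT(\GmL)$, and put
\begin{equation}
\label{defD}
D=D(\bE)=\{e\in\bE(\GmL): e\text{ lies over an element of }Y\}\,/\,K_2(L).
\end{equation}
By \eqref{milnor} this is a $\Gamma$-equivariant central extension $L^\times\Into D\Onto Y$, in which $a\in L^\times$ is the class of $\{t,a\}$. The second invariant of $p^*\bE$ is the preimage $D_\SC\subset D$ of $Y_\SC$.

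Extensions of $\bG_{\SC,F}$ by $\bK_2$ are classified, up to unique isomorphism, by their first invariant, which can be any Weyl- and $\Gamma$-invariant quadratic form on $Y_\SC$ \cite[Theorems 4.7, 7.2]{BD}. Let $\bE_Q$ be the extension attached to $Q|_{Y_\SC}$, and let $D_Q=D(\bE_Q)$. The unique isomorphism $\bE_Q\cong p^*\bE$ induces the third invariant
\[
f\colon D_Q\xrightarrow{\ \sim\ }D_\SC\subset D .
\]

\subsection{Classification}

\begin{definition}
\label{triples}
An object of $\BD_F(\bG,\bT)$ is a triple $(Q,D,f)$ consisting of
\begin{enumerate}
\item a Weyl- and $\Gamma$-invariant quadratic form $Q\colon Y\to\ZZ$;
\item a $\Gamma$-equivariant central extension $L^\times\Into D\Onto Y$ with commutator pairing $(-1)^{Q(y_1+y_2)-Q(y_1)-Q(y_2)}$;
\item a $\Gamma$-equivariant homomorphism $f\colon D_Q\to D$ that is the identity on $L^\times$ and covers $Y_\SC\subset Y$.
\end{enumerate}
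Morphisms exist only between triples with the same $Q$. They are the $\Gamma$-equivariant isomorphisms of extensions that commute with the maps $f$. One adds triples by adding the forms and taking Baer sums.
\end{definition}

\begin{thm}[{Brylinski and Deligne \cite[Theorem 7.2]{BD}}]
\label{BDfield}
The three invariants define an equivalence of Picard categories $\BD_F\colon\CExt_F(\bG_F,\bK_2)\to\BD_F(\bG,\bT)$.
\end{thm}

\begin{remark}
\label{dictionary}
In \cite{BD} and \cite{W} the second invariant is an extension of \'etale sheaves, over $F$ or over $\OO$. Over $L$, and over $R$, the sheaf of cocharacters is constant and every $\Gm$-torsor is trivial. By Galois descent, taking sections over $L$ or $R$ is therefore an equivalence from these extensions of sheaves to $\Gamma$-equivariant extensions of $Y$ by $L^\times$ or $R^\times$. Those papers also push out by the residue at $t=0$. By \eqref{milnor} this is the same as dividing by $K_2(L)$.
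\end{remark}

\section{Integral models}

\subsection{The residue sequence}

For a sheaf $\mathbf A$, let $j_*\mathbf A$ and $i_*\mathbf A$ denote the sheaves $Z\mapsto\mathbf A(Z_F)$ and $Z\mapsto\mathbf A(\bar Z)$ on $\Sm_\OO$.

\begin{lemma}
\label{residue}
On every smooth $\OO$-scheme $Z$ we have $R^1j_*\bK_2=0$. The tame symbol along $\bar Z$ gives a short exact sequence of sheaves on $\Sm_\OO$,
\[
\bK_2\Into j_*\bK_2\overset{\partial}{\Onto} i_*\Gm .
\]
If $Z$ is an $R$-scheme, $u$ is a unit on $Z$, and $a\in L^\times$, then
\begin{equation}
\label{tame}
\partial\{u,a\}=\bar u^{\val(a)}.
\end{equation}
\end{lemma}

\begin{proof}
The summands of $C(Z)$ indexed by points of $\bar Z$ form a subcomplex. It is the divisor map of $\bar Z$, from invertible rational functions to Weil divisors, placed in degrees $1$ and $2$. Since $\bar Z$ is regular, its only cohomology sheaf is $i_*\Gm$, in degree $1$. The quotient complex is $j_*C(Z_F)$. By Theorem \ref{gersten}, the quotient has cohomology sheaves $R^nj_*\bK_2$, while $C(Z)$ has only $\bK_2$, in degree $0$. The long exact sequence gives the vanishing of $R^1j_*\bK_2$ and the short exact sequence on $Z$.

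We fix the sign of the tame symbol by $\partial\{u,\pi\}=\bar u$, and then \eqref{tame} is the usual formula for it. Units on $\bar Z$ lift locally to $Z$, so every section of $j_*\bK_2$ is locally of the form $\kappa\cdot\{u,\pi\}$, with $\kappa\in\bK_2$ and $u$ a unit. Its residue is $\bar u$. This description is preserved by pullback along every morphism of $\Sm_\OO$, flat or not. Hence $\partial$ is a map of sheaves on $\Sm_\OO$.
\end{proof}

\begin{corollary}
\label{laurent}
We have $H^1(\GmR,\bK_2)=0$. Inside the group \eqref{milnor},
\[
H^0(\GmR,\bK_2)=\bK_2(R)\times\{t,R^\times\}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{residue} and \eqref{milnor}, the groups $H^0$ and $H^1$ are the kernel and cokernel of
\[
\partial\colon K_2(L)\times\{t,L^\times\}\longrightarrow \bar R[t^{\pm1}]^\times=\bar R^\times\times t^{\ZZ^\Sigma},
\qquad \kappa\cdot\{t,a\}\mapsto\partial\kappa\cdot t^{\val(a)}.
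\]
The kernel is as stated. The map is onto, because $\val$ and $R^\times\to\bar R^\times$ are onto and $\partial\{u,\pi\}=\bar u$.
\end{proof}

\subsection{Models and splittings}

Let $\bH$ be a smooth affine group scheme over $\OO$, and $\bE\in\CExt_F(\bH_F,\bK_2)$. Define a sheaf of groups on $\Sm_\OO$ by
\[
\hat\bE(Z)=\{(h,e)\in\bH(Z)\times\bE(Z_F): e\text{ lies over }h|_{Z_F}\}.
\]
Since $R^1j_*\bK_2=0$, every $h$ lifts locally on $Z$. So $\hat\bE$ is a central extension of $\bH$ by $j_*\bK_2$.

\begin{definition}
A \emph{model} of $\bE$ is a subsheaf of groups $\bE^\circ\subset\hat\bE$ that surjects onto $\bH$ and meets $j_*\bK_2$ in $\bK_2$. Write $\Mod(\bE)$ for the set of models, and $\Mod_R(\bE)$ for the set of models of $\bE_L$ over $R$.
\end{definition}

A model is a central extension of $\bH$ by $\bK_2$ with generic fibre $\bE$. Conversely, an extension over $\OO$ with generic fibre $\bE$ maps naturally to $\hat\bE$, by restricting sections from $Z$ to $Z_F$. As $\bK_2\to j_*\bK_2$ is injective, this identifies it with a model. So $\CExt_\OO(\bH,\bK_2)$ is equivalent to the category of pairs $(\bE,\bE^\circ)$, in which a morphism is a morphism over $F$ carrying one model onto the other.

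The quotient $\hat\bE/\bK_2$ is a central extension of $\bH$ by $i_*\Gm$. Since $i$ is a closed immersion, $i_*\Gm$-torsors on $Z$ are the same as $\Gm$-torsors on $\bar Z$, and have the same sections. Applying this to the powers of $\bH$, we see that $\hat\bE/\bK_2$ amounts to a central extension of group schemes over $\bar\OO$,
\[
\Gm\Into\bar\bE\Onto\bar\bH .
\]
This is the \emph{residual extension} of \cite[\S 12.11]{BD}.

\begin{proposition}
\label{models}
Models of $\bE$ correspond bijectively to splittings of $\bar\bE$. The bijection is compatible with isomorphisms of $\bE$, with pullback along homomorphisms $\bH_1\to\bH$, and with base change to $R$. Moreover $\Mod(\bE)=\Mod_R(\bE)^\Gamma$.
\end{proposition}

\begin{proof}
The map $\bE^\circ\mapsto\bE^\circ/\bK_2$ identifies models with the subgroups of $\hat\bE/\bK_2$ that project isomorphically to $\bH$. These are the images of splittings. No choice is involved, so the compatibilities hold. In particular, the action of $\Gamma$ on $\Mod_R(\bE)$ by transport of structure becomes the usual action on splittings $\bar\bH_{\bar R}\to\bar\bE_{\bar R}$. The last claim is then Galois descent for morphisms of schemes along $\bar R/\bar\OO$.
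\end{proof}

Splittings over a reductive group can be read off on a maximal torus. In the next lemma, $\bar\bG$, $\bar\bT$, $\bar\bG_\SC$ and $\bar\bT_\SC$ are the reductions of our fixed groups.

\begin{lemma}
\label{split}
Let $\Gm\Into\bar\bG'\Onto\bar\bG$ be a central extension over $\bar\OO$, and let $\bar\bT'$ be the preimage of $\bar\bT$.
\begin{enumerate}
\item The map $p$ lifts to a unique homomorphism $q\colon\bar\bG_\SC\to\bar\bG'$.
\item Restriction identifies the splittings of $\bar\bG'$ with the splittings $\sigma$ of $\bar\bT'$ such that $\sigma\circ p=q$ on $\bar\bT_\SC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over one residue field. The group $\bar\bG'$ is connected reductive, with maximal torus $\bar\bT'$. The surjection of derived groups $\bar\bG'_\der\to\bar\bG_\der$ has central kernel, so it is a central isogeny. The two derived groups thus have the same simply connected cover \cite[\S A.4]{CGP}. This gives $q$, with image $\bar\bG'_\der$. It is unique because $\bar\bG_\SC$ has no nontrivial character.

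The image $q(\bar\bT_\SC)\subset\bar\bT'$ is a maximal torus of $\bar\bG'_\der$. Being its own centralizer there, it equals $\bar\bT'\cap\bar\bG'_\der$. Since $\bar\bG'=\bar\bT'\cdot\bar\bG'_\der$, we get
\[
\bar\bT'/q(\bar\bT_\SC)\cong\bar\bG'/\bar\bG'_\der .
\]
So the characters of $\bar\bG'$ are the characters of $\bar\bT'$ that kill $q(\bar\bT_\SC)$. A splitting of either extension amounts to a character that is the identity on $\Gm$, the kernel of the character being the image of the splitting. This proves (2).
\end{proof}

Proposition \ref{models} turns the lemma into a statement about models.

\begin{corollary}
\label{restrict}
Every extension of $\bG_{\SC,F}$ by $\bK_2$ has exactly one model. For $\bE\in\CExt_F(\bG_F,\bK_2)$, let $\bE_\SC^\circ$ be the model of $p^*\bE$. Then restriction to $\bT$ is a bijection
\[
\Mod(\bE)\xrightarrow{\ \sim\ }\bigl\{\bM\in\Mod(\bE_\bT): p^*\bM=\bE_\SC^\circ|_{\bT_\SC}\bigr\}.
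\]
\end{corollary}

\subsection{Invariants of a model}
\label{integralinvariants}

Let $L^\times\Into D\Onto Y$ be a $\Gamma$-equivariant central extension. Write $\Mod_R(D)$ for the set of subgroups $D^\circ\subset D$ that surject onto $Y$ and meet $L^\times$ in $R^\times$. Put $\Mod(D)=\Mod_R(D)^\Gamma$.

Now let $D=D(\bE)$. For $\bE^\circ\in\Mod_R(\bE)$, repeat \eqref{defD} over $R$:
\[
\delta(\bE^\circ)=\{e\in\bE^\circ(\GmR): e\text{ lies over an element of }Y\}\,/\,\bK_2(R).
\]
By Corollary \ref{laurent} this is an extension of $Y$ by $R^\times$, and restriction to $\GmL$ embeds it in $D$. We obtain a map
\[
\delta\colon\Mod_R(\bE)\longrightarrow\Mod_R(D),
\]
which factors through restriction to $\bT$. By construction, $\delta$ commutes with $\Gamma$, with isomorphisms of extensions over $L$, and with pullback along $p$.

Let $D_Q^\circ\subset D_Q$ be the image under $\delta$ of the unique model of $\bE_Q$. The isomorphism $\bE_Q\cong p^*\bE$ carries that model to $\bE^\circ_\SC$, so
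\begin{equation}
\label{third}
f(D_Q^\circ)=\delta(\bE_\SC^\circ).
\end{equation}

\begin{definition}
The Picard category $\BD_\OO(\bG,\bT)$ is given by Definition \ref{triples}, with $R^\times$ in place of $L^\times$ and $D_Q^\circ$ in place of $D_Q$.
\end{definition}

Call $D^\circ\in\Mod(D)$ a \emph{model of the triple} $(Q,D,f)\in\BD_F(\bG,\bT)$ if it contains $f(D_Q^\circ)$. Such a model gives the object $(Q,D^\circ,f|_{D_Q^\circ})$ of $\BD_\OO(\bG,\bT)$, and pushing out along $R^\times\Into L^\times$ reverses the construction. So $\BD_\OO(\bG,\bT)$ is also equivalent to a category of pairs, each consisting of a triple over $F$ and a model of it. Again a morphism is a morphism over $F$ carrying one model onto the other.

If $\bE^\circ\in\Mod(\bE)$, then $p^*\bE^\circ=\bE^\circ_\SC$. By \eqref{third}, $\delta(\bE^\circ)$ is then a model of the triple $\BD_F(\bE)$. In terms of pairs, the functor of the theorem is
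\begin{equation}
\label{functor}
\BD_\OO(\bE,\bE^\circ)=\bigl(\BD_F(\bE),\,\delta(\bE^\circ)\bigr).
\end{equation}
It is additive in the same way as $\BD_F$: sections of two extensions over the same cocharacter give a section of their Baer sum. Through Remark \ref{dictionary}, the category $\BD_\OO(\bG,\bT)$ and the functor \eqref{functor} are those of \cite[\S 3.3]{W}, for the discrete valuation rings allowed there.

\section{Comparison of models}
\label{Comparison}

\subsection{Tori}

The following proposition holds for any torus $\bT$ over $\OO$ that is split by $R$. We will also apply it to $\bT_\SC$.

\begin{proposition}
\label{tori}
Let $\bE\in\CExt_F(\bT_F,\bK_2)$ and $D=D(\bE)$. Then $\delta\colon\Mod(\bE)\to\Mod(D)$ is a bijection.
\end{proposition}

\begin{proof}
This is the map on $\Gamma$-fixed points induced by $\delta\colon\Mod_R(\bE)\to\Mod_R(D)$, so it suffices to show that the latter is bijective. Put $\Lambda=X\otimes\ZZ^\Sigma$.

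By Proposition \ref{models}, $\Mod_R(\bE)$ is the set of splittings of $\bar\bE$ over $\bar R$. Over each field $\kk(s)$, an extension of a split torus by $\Gm$ is a split torus, and it splits because the sequence of character lattices does. Hence $\Mod_R(\bE)$ is nonempty, and it is a torsor under $\Hom_{\bar R}(\bT,\Gm)=\Lambda$.

Likewise, $\Mod_R(D)$ is the set of splittings of the central extension
\[
\ZZ^\Sigma\Into D/R^\times\Onto Y .
\]
It contains the image of $\delta$, so it is nonempty, and it is a torsor under $\Hom(Y,\ZZ^\Sigma)=\Lambda$.

For $x\in X$ and $a\in L^\times$, the map $g\mapsto\{x(g),a\}$ is a homomorphism $\bT_L\to\bK_2$. It defines an automorphism $\alpha$ of the extension $\bE_L$,
\[
\alpha(e)=e\cdot\{x(g),a\}\qquad\text{for $e$ lying over $g$}.
\]
By \eqref{tame}, $\alpha$ multiplies the fibre of the residual extension over $\bar g$ by $x(\bar g)^{\val(a)}$. It multiplies the fibre of $D$ over $y$ by the class of $\{t^{\langle x,y\rangle},a\}$, which is $a^{\langle x,y\rangle}$. So on each of the two torsors, $\alpha$ acts as translation by $x\otimes\val(a)$.

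The map $\delta$ commutes with $\alpha$, and the elements $x\otimes\val(a)$ generate $\Lambda$. Therefore $\delta$ is a map of $\Lambda$-torsors, and so a bijection.
\end{proof}

\subsection{Reductive groups}

\begin{proposition}
\label{reductive}
Let $\bE\in\CExt_F(\bG_F,\bK_2)$ have invariants $(Q,D,f)$. Then $\delta$ is a bijection from the models of $\bE$ to the models of $(Q,D,f)$.
\end{proposition}

\begin{proof}
By Proposition \ref{tori}, $\delta$ identifies $\Mod(\bE_\bT)$ with $\Mod(D)$. For $\bM\in\Mod(\bE_\bT)$ we have $\delta(p^*\bM)=\delta(\bM)\cap D_\SC$. Proposition \ref{tori} for $\bT_\SC$, together with \eqref{third}, gives the first of the equivalences
\[
p^*\bM=\bE_\SC^\circ|_{\bT_\SC}
\iff \delta(\bM)\cap D_\SC=f(D_Q^\circ)
\iff \delta(\bM)\supset f(D_Q^\circ).
\]
The second holds because an inclusion between two extensions of $Y_\SC$ by $R^\times$ is an equality. The condition on the left cuts out $\Mod(\bE)$, by Corollary \ref{restrict}. The condition on the right defines the models of $(Q,D,f)$.
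\end{proof}

\begin{remark}
The two sets can be empty even when $\bG$ is split, which is why the torsor argument is applied only to tori. Let $\OO=R$ be a discrete valuation ring, and take $\bG=\mathbf{PGL}_2$, $Q=0$, $D=Y\times F^\times$, and $f(\beta^\vee,1)=(\beta^\vee,\pi)$ for a coroot $\beta^\vee$. A model would give a homomorphism $Y\to\ZZ$ sending $\beta^\vee\in 2Y$ to $1$. Gan and Gao \cite{GG} study the resulting covers.
\end{remark}

\subsection{The classification theorem}

\begin{thm}
\label{main}
The functor $\BD_\OO\colon\CExt_\OO(\bG,\bK_2)\to\BD_\OO(\bG,\bT)$ is an equivalence of Picard categories.
\end{thm}

\begin{proof}
The functor is additive, so we need only show that it is an equivalence of categories. We use the description \eqref{functor}.

Take a triple over $F$ with a model. By Theorem \ref{BDfield}, after transport along an isomorphism the triple is $\BD_F(\bE)$ for some $\bE$. By Proposition \ref{reductive}, the model is $\delta(\bE^\circ)$ for some $\bE^\circ$. So $\BD_\OO$ is essentially surjective.

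Now take two pairs $(\bE_1,\bE_1^\circ)$ and $(\bE_2,\bE_2^\circ)$. By Theorem \ref{BDfield}, the morphisms $\phi\colon\bE_1\to\bE_2$ correspond bijectively to the morphisms $\phi_*$ between their triples. We have $\phi_*\delta(\bE_1^\circ)=\delta(\phi\bE_1^\circ)$, and $\delta$ is injective on $\Mod(\bE_2)$ by Proposition \ref{reductive}. Hence $\phi\bE_1^\circ=\bE_2^\circ$ if and only if $\phi_*\delta(\bE_1^\circ)=\delta(\bE_2^\circ)$. So $\BD_\OO$ is fully faithful.
\end{proof}

\section{Complement on the residual extension}
\label{Residual}

We close by recovering the description of the residual extension found in \cite[\S\S 4.1--4.3]{W}. Let $\OO$ be a discrete valuation ring, and fix $s\in\Sigma$, with stabilizer $\Gamma_s\subset\Gamma$. Let $\bE\in\CExt_F(\bG_F,\bK_2)$ have invariants $(Q,D,f)$. Lemma \ref{split}, applied to $\bar\bE$, gives a torus $\bar\bT'$ split by $\kk(s)$ and a lift $q$. On cocharacters we get an extension $\ZZ\Into Y'\Onto Y$ and a map $q\colon Y_\SC\to Y'$. The next result says that $(Y',q)$ is the pushout of $(D,f)$ along the valuation.

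\begin{proposition}
There is a $\Gamma_s$-equivariant homomorphism $N\colon D\to Y'$ over $Y$ that equals $\val_s$ on $L^\times$ and maps $f(D_Q^\circ)$ onto $q(Y_\SC)$. It is natural in $\bE$ and compatible with Baer sums.
\end{proposition}

\begin{proof}
Let $e\in\bE(\GmL)$ lie over $y\in Y$. Since $y$ is defined over $R$, the pair $(y,e)$ belongs to $\hat\bE(\GmR)$. Its class modulo $\bK_2$, taken at $s$, is an element of
\[
\bar\bT'\bigl(\kk(s)[t^{\pm1}]\bigr)=\bar\bT'(\kk(s))\times Y' .
\]
Let $N(e)$ be the second component. Then $N$ is a homomorphism over $Y$. It kills $K_2(L)$, whose residues are constant in $t$, and it sends $\{t,a\}$ to $\val_s(a)$ by \eqref{tame}. If $y\in Y_\SC$ and $e$ comes from $\bE_\SC^\circ(\GmR)$, then the class of $(y,e)$ is $q\circ y$, because the model $\bE_\SC^\circ$ corresponds to the lift $q$. By \eqref{third}, $N$ therefore maps $f(D_Q^\circ)$ onto $q(Y_\SC)$. Each step of the construction commutes with $\Gamma_s$, with isomorphisms, and with Baer sums.
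\end{proof}

\end{document}
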